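# Prediction errors of multivariate band-limited processes decouple by band

Claude

*Autonomous unpublished manuscript*

**Abstract.** A stationary process with a gap in its spectrum is *deterministic*: the error made in predicting it from $n$ lags vanishes exponentially. For a single channel the exact asymptotics go back to Rosenblatt and Widom. For several channels, each confined to its own band, the spectral density changes rank with frequency and the classical theory does not apply. Here we find the asymptotics of the whole error covariance matrix, constants included, when each band is an arc and a condition of Szegő type holds. The matrix splits into one block per band. In each block the spectrum is conditioned, frequency by frequency, on the channels whose bands have greater *equilibrium density*. This also gives the limit of Granger causality, and of Gaussian transfer entropy, as the model order grows. Of two coherent channels with nested bands, the narrower always appears to be the sole cause.

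---

The classical theory of linear prediction expresses the determinant of the error covariance through the logarithmic integral of the spectral density [1]. When the integral diverges the determinant tends to zero as the number $n$ of lags grows, and one wants to know how. Rosenblatt [2] showed that for a positive continuous scalar density on an arc of half-width $\Delta$, the error variance is of order $\sin^{2n+1}(\Delta/2)$. Widom's theory of extremal polynomials [3] gives exact asymptotics for scalar densities on finitely many arcs, and later scalar results are surveyed in [4]. For matrix densities, strong asymptotics are known when the density has full rank on the whole circle [1] or on one real interval [5]. To our knowledge the multivariate form of Rosenblatt's problem, in which dependent channels occupy different arcs, has remained open.

The problem also arises in causal inference. *Granger causality* [6,7] is the logarithm of a ratio of two prediction error determinants, and for Gaussian processes it equals twice the transfer entropy [8]. It is unaffected by causal, causally invertible filtering of the individual channels [7,9,10], although filtering is known to distort it in practice [9,11]. An ideal low-pass or high-pass filter is not invertible. It sends both determinants to zero at the same exponential rate, so their ratio is decided by the constants in front of the exponentials. We determine these constants below.

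---

Let $\boldsymbol X_t$ be a zero-mean, weakly stationary row vector of $d$ real or complex *channels*, with spectral density $f$, so that $\mathrm E[\boldsymbol X_s^*\boldsymbol X_t]=\int e^{i(t-s)\lambda}f(\lambda)\,d\lambda$. We identify the frequency $\lambda$ with $z=e^{i\lambda}$. Norms and inner products are those of $L^2(d\lambda)$, conjugate-linear in the first argument. For a Hermitian matrix $M$ and disjoint index sets $A,B$, the *partial covariance* is

$$M_{A|B}\equiv M_{AA}-M_{AB}M_{BB}^{-1}M_{BA}.$$

The residual covariance $V_n[f]$ of the regression of $\boldsymbol X_t$ on $n$ lags is given by

$$\boldsymbol a^*V_n[f]\,\boldsymbol a=\min\int \boldsymbol p^*f\,\boldsymbol p\;d\lambda, \tag{1}$$

where $\boldsymbol p$ runs over column vectors of polynomials of the form $\boldsymbol a z^n+(\text{lower powers})$. The *innovation covariance* is $\Sigma[f]\equiv\lim V_n[f]$. Both are monotone in $f$. When $\ln\det f$ is integrable we have [1]

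$$\det\Sigma[f]=\exp\int\ln\det(2\pi f)\,\frac{d\lambda}{2\pi},\qquad \Sigma[\rho f]=\Sigma[f]\,\exp\int\ln \rho\;\frac{d\lambda}{2\pi}, \tag{2}$$

where $\rho$ is any positive scalar function with $\ln\rho$ and $\rho f$ integrable.

A *band* is a finite union of nondegenerate closed arcs, possibly the whole circle. We suppose that $w_j\equiv f_{jj}$ is positive almost everywhere on a band $E_j$ and zero elsewhere. Let $c_j$ be the logarithmic capacity of $E_j$, and let $\omega_j$ be the density of its equilibrium probability measure, taken to be zero off $E_j$. For the arc $|\lambda|\le\Delta$ these are

$$c=\sin\frac\Delta2,\qquad \omega(\lambda)=\frac{\cos(\lambda/2)}{2\pi\sqrt{c^2-\sin^2(\lambda/2)}}.$$

Write $f=D\Gamma D$, where $D=\operatorname{diag}(\sqrt{w_j})$ and $\Gamma$ is the *coherence matrix*. Where a channel has no power, we give it the corresponding row and column of the identity. If $\gamma(\lambda)$ is the least eigenvalue of $\Gamma(\lambda)$, then $\gamma I\le\Gamma\le dI$. Our standing assumption is

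$$\int_{E_j}\omega_j\ln(\gamma w_j)\,d\lambda>-\infty\qquad\text{for all } j. \tag{3}$$

When every band is the whole circle, (3) is just the integrability of $\ln\det f$.

Group the channels into *classes*, two channels being in the same class if they have the same band. For a class $A$, with band $E_A$, capacity $c_A$ and equilibrium density $\omega_A$, define

$$A^+(\lambda)\equiv\{k:\omega_k(\lambda)>\omega_A(\lambda)\},\qquad g_A(\lambda)\equiv f_{A|A^+(\lambda)}(\lambda). \tag{4}$$

Let $g\equiv\bigoplus_A g_A$. Our first aim is to show that $f$ may be replaced asymptotically by this block-diagonal density.

---

We begin with a single band $E$. We use standard facts [3,12] about its Green function

$$G(z)=\int\ln|z-e^{i\lambda}|\,\omega\,d\lambda-\ln c .$$

It is continuous, nonnegative and harmonic off $E$. Its zero set on the unit circle is $E$, and $G(z)=\ln|z|+G(1/\bar z)$. In the interior of $E$ the density $\omega$ is positive and real-analytic, and

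$$G(e^{\pm\delta+i\lambda})\mp\tfrac12\delta=\pi\omega(\lambda)\,\delta+O(\delta^2) \tag{5}$$

locally uniformly as $\delta\downarrow0$. The left side of (5) is nonnegative for every $\lambda$.

Let $\Phi_-$ be analytic in $|z|<1$ with modulus $e^G$, and put $\Phi_+(z)=z\,\overline{\Phi_-(1/\bar z)}$ for $|z|>1$. In the interior of $E$ these functions have boundary values $e^{i\theta_\pm}$. By (5) and the Cauchy–Riemann equations,

$$\theta_\pm'=\tfrac12\pm\pi\omega,\qquad \theta_++\theta_-=\lambda . \tag{6}$$

Two different bands have different equilibrium densities at almost every point of their intersection. Otherwise, by analyticity, the densities would agree on an open arc. The difference of the Green functions would then be harmonic in the disc with zero Cauchy data on that arc. It would vanish identically, and the bands would coincide.

Now let $w$ be a scalar density on $E$ with $\int_E\omega\ln w>-\infty$. Let $p_n$ be its orthonormal polynomials, with positive leading coefficients, and put $\varphi_n=\sqrt w\,p_n$. Widom's theorem ([3], Theorem 12.3) gives

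$$\varphi_n=\alpha_ne^{in\theta_+}+\beta_ne^{in\theta_-}+o(1)\quad\text{in }L^2, \tag{7}$$

where $\alpha_n,\beta_n$ stay in a compact subset of $L^2(E)$. Up to unimodular constants, $\alpha_n/\sqrt w$ and $\beta_n/\sqrt w$ are the two boundary values of a normalized extremal function in a Hardy space. Compactness holds because this function depends continuously on a character that ranges over a torus. For the whole circle, (7) is Szegő's theorem, with $\beta_n=0$ [13].

---

Let $P_n$ be the orthogonal projection onto $\{\sqrt w\,p:\deg p<n\}$, which represents $n$ lags of the channel. Let $J$ be an open arc in the interior of $E$, let $\theta$ be smooth and real on $J$, and let $h\in L^2(J)$. We claim that

$$\|(1-P_n)\,he^{in\theta}\|\to0\qquad\text{if } |\theta'-\tfrac12|<\pi\omega\ \text{ on }J, \tag{8}$$

$$\|P_{n+1}\,he^{in\theta}\|\to0\qquad\text{if } |\theta'-\tfrac12|>\pi\omega\ \text{ on }J. \tag{9}$$

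The threshold is the one that appears in Bernstein inequalities on general sets [14]. It suffices to prove each statement for a dense set of $h$.

For (8) take $h=\sqrt w\,v$ with $v\in C_c^\infty(J)$. We approximate $ve^{in\theta}$ uniformly on $E$ by polynomials of degree less than $n$. Choose $\eta,r>0$ such that the closed $r$-neighbourhood of $\operatorname{supp}v$ lies in $J$ and

$$|\theta'(\mu)-\tfrac12|+3\eta\le\pi\omega(\lambda)\qquad\text{for }\mu\in\operatorname{supp}v,\ |\lambda-\mu|\le r.$$

Fix a small $\delta>0$. For $\mu\in\operatorname{supp}v$, put $m=\lceil\eta n/\delta\rceil$ and $s=\lfloor n\theta'(\mu)\rfloor$, and define the wave packet

$$Q_\mu(z)=\kappa_m\,z^s\left[\frac{(1+ze^{-i\mu})^2}{4ze^{-i\mu}}\right]^m .$$

Here $\kappa_m=O(\sqrt m)$ makes $\kappa_m\cos^{2m}(t/2)$ a probability density on $[-\pi,\pi]$. The second moment of this density is $O(1/m)$.

At $z=e^{\pm\delta+i\lambda}$, with $t=\lambda-\mu\in[-\pi,\pi]$, the bracket has modulus $1+\sinh^2(\delta/2)-\sin^2(t/2)$, which is at most $\exp[\delta^2-\sin^2(t/2)]$. Hence, uniformly in $\lambda$ and $\mu$,

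$$\frac{\ln|Q_\mu(z)|}{n}-G(z)\le|\theta'(\mu)-\tfrac12|\,\delta+\eta\delta-\frac\eta\delta\sin^2\frac t2-\big[G(z)\mp\tfrac12\delta\big]+o(1).$$

For small $\delta$ the right side is at most $-\eta\delta+o(1)$. When $|t|\le r$ this follows from (5). When $|t|>r$ the term in $\eta/\delta$ dominates.

Let $q_n$ be the monic polynomial whose zeros are $n$ Fekete points of $E$. Then $n^{-1}\ln\big(|q_n|/\max_E|q_n|\big)\to G$ uniformly on the circles $|z|=e^{\pm\delta}$ [12]. (For the whole circle take $q_n=z^n-1$.) Let $L_\mu$ be the polynomial of degree less than $n$ that interpolates $Q_\mu$ at these points. Hermite's formula reads

$$Q_\mu(z)-L_\mu(z)=\frac1{2\pi i}\oint\frac{q_n(z)}{q_n(\zeta)}\,\frac{Q_\mu(\zeta)}{\zeta-z}\,d\zeta ,$$

where the contour bounds the annulus between the two circles. So $Q_\mu-L_\mu=O(e^{-\eta\delta n/2})$ on $E$, uniformly in $\mu$.

It remains to superpose the packets:

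$$\int v(\mu)\,e^{i[n\theta(\mu)-s\mu]}\,Q_\mu(e^{i\lambda})\,d\mu=\int v(\mu)\,e^{i[n\theta(\mu)+st]}\,\kappa_m\cos^{2m}\frac t2\,d\mu .$$

We may alter $\theta$ away from $\operatorname{supp}v$ so that it is smooth and periodic. Then $v(\mu)=v(\lambda)+O(|t|)$ and $n\theta(\mu)+st=n\theta(\lambda)+O(nt^2+|t|)$. The integral therefore differs from $v(\lambda)e^{in\theta(\lambda)}$ by at most $K\delta/\eta+o(1)$, with $K$ independent of $\delta$. Replacing $Q_\mu$ by $L_\mu$, and letting $n\to\infty$ and then $\delta\to0$, proves (8).

For (9), note that the map $x\mapsto e^{in\lambda}\bar x$ preserves the range of $P_{n+1}$ and replaces $\theta$ by $\lambda-\theta$. We may therefore assume that $\theta'>\theta_+'$ on $J$.

For $z$ on the unit circle, let $\nu_z$ be harmonic measure on $E$ as seen from $z$, a point mass if $z\in E$. The average of $\nu_z$ over the circle is harmonic measure seen from infinity, namely $\omega\,d\lambda$. Put

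$$W(z)=\exp\int\ln(w/\omega)\,d\nu_z .$$

Then $W$ and $\ln W$ are integrable on the circle, and $W=w/\omega$ on $E$. If $\deg p\le n$, the function $\ln|p|-nG$ is subharmonic off $E$ and bounded above. Together with Jensen's inequality this gives

$$|p(z)|^2e^{-2nG(z)}\,W(z)\le\int|p|^2\,\frac w\omega\,d\nu_z .$$

Let $H$ be the outer function in $|z|>1$ with $|H|^2=W$ on the circle. The function $\psi=p\,\Phi_+^{-n}H$ contains only nonpositive frequencies. Averaging the last inequality over the circle gives $\|\psi\|^2\le2\pi\|\sqrt w\,p\|^2$. Also

$$\langle he^{in\theta},\sqrt w\,p\rangle=\langle ve^{in(\theta-\theta_+)},\psi\rangle,\qquad v\equiv h\sqrt w/\bar H .$$

Since $\sqrt w/|H|=\sqrt\omega$ on $J$, we have $v\in C_c^\infty(J)$ for a dense set of $h$. On $\operatorname{supp}v$ the derivative of $\theta-\theta_+$ has a positive lower bound. One integration by parts then shows that the Fourier coefficient of $ve^{in(\theta-\theta_+)}$ at frequency $-l\le0$ is $O(1/(n+l))$. The inner product is thus $O(n^{-1/2})\,\|\sqrt w\,p\|$, which proves (9).

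---

Next we describe the action of $P_n$ at the threshold itself. To prove a limit, it is enough to show that every subsequence has a further subsequence along which the limit holds. We may therefore assume that $\alpha_n\to\alpha$ and $\beta_n\to\beta$ in (7). (Subsequential limits are used in a similar way for scalar Toeplitz determinants in [15].)

Call $\xi_n$ an *edge sequence* of the band $E$ if

$$\xi_n=h_+e^{in\theta_+}+h_-e^{in\theta_-}+o(1)$$

for a fixed *amplitude* $(h_+,h_-)\in L^2(E)^2$. Since $\theta_+'-\theta_-'=2\pi\omega>0$, the Riemann–Lebesgue lemma shows that the inner product of two edge sequences converges to that of their amplitudes. It follows that a limit of edge sequences, uniform in $n$, is again an edge sequence. Multiplication by a bounded function also preserves edge sequences. We now show that *$P_n$ maps edge sequences to edge sequences.*

First, $|\alpha|\ne|\beta|$ almost everywhere on $E$. The Bernstein–Szegő identity [13] states that $\int|p_n|^{-2}d\lambda=2\pi\int w\,d\lambda$. For each $\eta>0$, the expansion (7) and the equidistribution of the phase $n(\theta_+-\theta_-)$ therefore give

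$$2\pi\int w\,d\lambda\;\ge\;\lim_n\int_E\frac{w\,d\lambda}{|\varphi_n|^2+\eta}=\int_E w\int_{-\pi}^{\pi}\frac{1}{|\alpha+\beta e^{it}|^2+\eta}\,\frac{dt}{2\pi}\,d\lambda .$$

As $\eta\downarrow0$ the inner integral diverges wherever $|\alpha|=|\beta|$. That set is therefore null.

Now put $\varphi_n^\sharp=z^n\bar\varphi_n$, which by (6) has amplitude $(\bar\beta,\bar\alpha)$. The range of $P_{n+1}$ is the orthogonal sum of $\operatorname{ran}P_n$ and $\mathbb C\varphi_n$. It is also the orthogonal sum of $z\operatorname{ran}P_n$ and $\mathbb C\varphi_n^\sharp$. Hence

$$P_n+\varphi_n\langle\varphi_n,\cdot\,\rangle=zP_nz^{-1}+\varphi_n^\sharp\langle\varphi_n^\sharp,\cdot\,\rangle . \tag{10}$$

Consider the amplitudes of those edge sequences whose image under $P_n$ is an edge sequence. They form a closed subspace of $L^2(E)^2$, and by (10) it is invariant under multiplication by $z^{\pm1}$. Since $P_n\varphi_n=0$ and $P_nz^{-1}\varphi_n^\sharp=0$, the subspace contains $(\alpha,\beta)$ and $(\bar\beta,\bar\alpha)$. By uniqueness of Fourier coefficients, an amplitude orthogonal to the subspace is orthogonal to both of these vectors at almost every frequency. They are linearly independent almost everywhere, so the subspace is all of $L^2(E)^2$, as required.

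---

We return to $d$ channels, and assume for now that $\gamma\ge\epsilon>0$. We show that, for arbitrary bands,

$$V_n[g]^{-1/2}\,V_n[f]\,V_n[g]^{-1/2}\to I. \tag{11}$$

Let $\varphi_{j,n}$ and $P_{j,n}$ belong to the density $w_j$. We work along a subsequence on which the amplitudes in (7) converge for every $j$. Put

$$\boldsymbol P_n=\bigoplus_jP_{j,n},\qquad S_n=\operatorname{diag}\big(V_n[w_j]^{1/2}\big),\qquad U_n[f]=S_n^{-1}V_n[f]S_n^{-1}.$$

For a column vector $\boldsymbol a$, let $\boldsymbol\varphi_n$ have components $a_j\varphi_{j,n}$. By (1), $\boldsymbol a^*U_n[f]\boldsymbol a$ is the minimum of $\langle\boldsymbol x,\Gamma\boldsymbol x\rangle$ over $\boldsymbol x\in\boldsymbol\varphi_n+\operatorname{ran}\boldsymbol P_n$. In particular $\epsilon I\le U_n[f]\le dI$. The minimizer $\hat{\boldsymbol x}_n$ satisfies the normal equations

$$\boldsymbol P_n\Gamma\hat{\boldsymbol x}_n=0,\qquad (U_n[f]\boldsymbol a)_k=\langle\varphi_{k,n},(\Gamma\hat{\boldsymbol x}_n)_k\rangle . \tag{12}$$

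The same statements hold for $U_n[g]\equiv S_n^{-1}V_n[g]S_n^{-1}$, with $\Gamma$ replaced by $\Lambda=\bigoplus_A\Gamma_{A|A^+}$. This is because $g=D\Lambda D$ and $\epsilon I\le\Lambda\le dI$.

Take $\boldsymbol a$ supported in one class $A$. The minimizer for $\Lambda$ is then supported in $A$, and equals

$$\boldsymbol y_n=\boldsymbol\varphi_n-\frac1d\sum_{l\ge0}\Big(\boldsymbol P_n-\frac1d\boldsymbol P_n\Lambda\boldsymbol P_n\Big)^l\boldsymbol P_n\Lambda\boldsymbol\varphi_n . \tag{13}$$

The series converges geometrically, uniformly in $n$. The components of each term are edge sequences of $E_A$, and hence so are those of $\boldsymbol y_n$.

We extend $\boldsymbol y_n$ to the other channels by a regression at each frequency. Let $\boldsymbol x_n(\lambda)$ equal $\boldsymbol y_n$ on $A$, equal $-\Gamma_{A^+A^+}^{-1}\Gamma_{A^+A}\,\boldsymbol y_n$ on $A^+(\lambda)$, and vanish on the remaining channels. By the definition of partial covariance,

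$$(\Gamma\boldsymbol x_n)_A=\Gamma_{A|A^+}\,\boldsymbol y_n,\qquad(\Gamma\boldsymbol x_n)_{A^+}=0 . \tag{14}$$

All components of $\boldsymbol x_n$ and $\Gamma\boldsymbol x_n$ are edge sequences of $E_A$. By (6), their phases satisfy $|\theta_\pm'-\frac12|=\pi\omega_A$.

Consider a channel $k\notin A$. Up to a null set, $E_A$ is a union of open arcs on which $\omega_k-\omega_A$ has a fixed nonzero sign, each arc being either interior to $E_k$ or disjoint from it. The component $(\boldsymbol x_n)_k$ is supported where $\omega_k>\omega_A$, so (8) applies to it. By (14), the component $(\Gamma\boldsymbol x_n)_k$ is supported where $\omega_k<\omega_A$, so (9) applies to it; any part outside $E_k$ is annihilated by $P_{k,n+1}$. Thus

$$(1-P_{k,n})(\boldsymbol x_n)_k\to0,\qquad P_{k,n+1}(\Gamma\boldsymbol x_n)_k\to0\qquad(k\notin A). \tag{15}$$

For $k\in A$, the constraint and the normal equation hold exactly, by (14) and the choice of $\boldsymbol y_n$.

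The difference $\boldsymbol e_n=\hat{\boldsymbol x}_n-\boldsymbol x_n$ therefore satisfies $(1-\boldsymbol P_n)\boldsymbol e_n\to0$ and $\boldsymbol P_n\Gamma\boldsymbol e_n\to0$. Consequently

$$\epsilon\|\boldsymbol e_n\|^2\le\langle\boldsymbol e_n,\boldsymbol P_n\Gamma\boldsymbol e_n\rangle+\langle(1-\boldsymbol P_n)\boldsymbol e_n,\Gamma\boldsymbol e_n\rangle=o(1)\,\|\boldsymbol e_n\| ,$$

and we may replace $\hat{\boldsymbol x}_n$ by $\boldsymbol x_n$ in (12) at the cost of $o(1)$. For $k\in A$, (14) then gives $(U_n[f]\boldsymbol a)_k=(U_n[g]\boldsymbol a)_k+o(1)$. For $k\notin A$, (15) gives $(U_n[f]\boldsymbol a)_k\to0$, because $\varphi_{k,n}\in\operatorname{ran}P_{k,n+1}$. Hence $U_n[f]-U_n[g]\to0$. Since $U_n[g]\ge\epsilon I$, this proves (11).

---

We now evaluate the block $V_n[g_A]$ when $E_A$ is a single arc. Rotating the circle does not change $V_n[g_A]$, so take the arc to be $|\lambda|\le\Delta<\pi$, with $c=\sin(\Delta/2)$. The map

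$$z=\frac{u(1+cu)}{u+c} \tag{16}$$

takes $|u|>1$ conformally onto the complement of the arc. On $u=e^{i\tau}$ it reads

$$\lambda(\tau)=2\arg(1+ce^{i\tau}),\qquad \lambda'(\tau)=\frac{2c\,(c+\cos\tau)}{|1+ce^{i\tau}|^2}.$$

This boundary map covers the arc twice and carries $d\tau/2\pi$ to $\omega\,d\lambda$. The geometric mean of $|\lambda'|$ is $c$. Define the *unfolded* density

$$\tilde g_A(\tau)\equiv g_A(\lambda(\tau))\,|\lambda'(\tau)|, \tag{17}$$

and likewise $\tilde w_j$ for $j\in A$. For the whole circle we set $\tilde g_A=g_A$, which is the case $c=1$ of (17).

The two solutions of $\lambda(\tau)=\lambda$ are $\theta_\pm(\lambda)$, up to additive constants. These constants contribute unimodular factors, which we may assume converge along our subsequence. Edge sequences are then the sequences of the form

$$\xi_n(\lambda)=\sum_{\tau:\ \lambda(\tau)=\lambda}h(\tau)\,e^{in\tau}\,|\lambda'(\tau)|^{-1/2}+o(1),\qquad h\in L^2(d\tau).$$

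Their inner products converge to those of the functions $h$. Multiplication by $b(\lambda)$ becomes multiplication by $b(\lambda(\tau))$.

For one arc, Widom's theorem is explicit [3]. It says that $c^{-2n}V_n[w_j]\to\Sigma[\tilde w_j]$, and that along the full sequence $\varphi_{j,n}$ corresponds to

$$h_j=(2\pi)^{-1/2}\,|H_j|/H_j .$$

Here $H_j$ is outer in $|u|>1$, positive at infinity, and satisfies $|H_j|^2=\tilde w_j$. For each fixed integer $l$, the sequence $\varphi_{j,n+l}$ therefore corresponds to $u^lh_j$. These functions form an orthonormal basis of $L^2(d\tau)$.

The projection $P_{j,n}$ fixes $\varphi_{j,n+l}$ for $l<0$ and annihilates it for $l\ge0$. So it corresponds to the projection onto the closed span of $\{u^lh_j:l<0\}$. Since $H_j$ is outer, this equals the closed span of $\{\sqrt{\tilde w_j}\,u^l:l<0\}$. That space is the *infinite* past of a process with density $\tilde w_j$, and $h_j$ is the normalized innovation of that process.

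The series (13) thus passes, term by term, into the same series for the prediction of $\tilde g_A$ from its infinite past. Using (12) for $g$, we obtain

$$c_A^{-2n}\,V_n[g_A]\to\Sigma[\tilde g_A]. \tag{18}$$

This is the counterpart, for a circular arc, of the results in [5]. For the whole circle it holds by definition.

Combining (11) and (18) gives our main result. *If every band is an arc or the whole circle, and (3) holds, then with $C=\operatorname{diag}(c_j)$,*

$$\boxed{\;C^{-n}\,V_n[f]\,C^{-n}\;\longrightarrow\;\bigoplus_A\Sigma[\tilde g_A]\;} \tag{19}$$

*and in particular, by (2),*

$$\det V_n[f]\sim\prod_A c_A^{(2n+1)|A|}\,\exp\int_{E_A}\omega_A\ln\det\big(2\pi f_{A|A^+}\big)\,d\lambda . \tag{20}$$

To finish the proof we remove the assumption $\gamma\ge\epsilon$. Let $B=\{\gamma<\epsilon\}$. Let $f^-$ and $f^+$ agree with $f$ off $B$, and equal $\gamma D^2$ and $dD^2$ respectively on $B$. Then $f^-\le f\le f^+$. Both bounding densities satisfy (3) and have coherence matrix at least $\epsilon I$, so (19) holds for them.

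Their decoupled densities satisfy $g^-\le g\le g^+=\rho g^-$, where $\rho=d/\gamma$ on $B$ and $\rho=1$ elsewhere. By (2), the two limits for block $A$ differ by the scalar factor $\exp\int_B\omega_A\ln(d/\gamma)\,d\lambda$. By (3) this factor tends to $1$ as $\epsilon\to0$. Monotonicity of $V_n$ and $\Sigma$ now gives (19) for $f$.

With $d=1$, (20) is Rosenblatt's law with its exact constant. When every band is the whole circle it is the Wiener–Masani formula.

---

Suppose the channels are divided into groups $X,Y,Z$. The Granger causality from $Y$ to $X$ given $Z$, at model order $n$, is [7]

$$\mathcal F^{(n)}_{Y\to X|Z}\equiv\ln\frac{\det\,(V_n[f^{\circ}])_{XX}}{\det\,(V_n[f])_{XX}},$$

where $f^{\circ}$ is $f$ with the $Y$ channels deleted. For real Gaussian processes this is twice the transfer entropy with $n$ lags [8]. The density $f^{\circ}$ inherits (3), and the powers of the capacities cancel in the ratio. Hence *under the hypotheses of (19), every Granger causality converges as $n\to\infty$*, and (19) gives its limit.

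For two channels with different arcs, let $R^2=|f_{XY}|^2/(f_{XX}f_{YY})$ be the squared coherence on their common frequencies. Then

$$\lim_{n\to\infty}\mathcal F^{(n)}_{Y\to X}=-\int_{\{\omega_Y>\omega_X>0\}}\omega_X\,\ln(1-R^2)\,d\lambda . \tag{21}$$

The phase of the cross-spectrum does not appear. Delaying either channel by any fixed amount leaves the limit unchanged.

Suppose that $E_Y$ is a proper subset of $E_X$. The Green function of $E_Y$ is then the larger, so by (5) we have $\omega_Y\ge\omega_X$ on $E_Y$, and the inequality is strict almost everywhere. Thus $\mathcal F^{(n)}_{X\to Y}\to0$, while the integral (21) runs over all of $E_Y$. *Unless the channels are uncorrelated, the one with the narrower band appears to be the sole cause, whatever the underlying dynamics.*

When all channels share one arc, the limit is instead the ordinary Granger causality of the unfolded density (17). For example, let $X_t=bY_{t-1}+e_t$, where $Y$ and $e$ are independent unit white noises, and pass both channels through the same ideal low-pass filter. The common scalar factor in (17) does not affect Granger causality. Under (16) the lag operator $z^{-1}$ becomes $cu^{-1}+(1-c^2)/(1+cu)$. The unfolded model is therefore

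$$X_t=bc\,Y_{t-1}+b\sqrt{1-c^2}\,T_t+e_t,\qquad T_t=\sqrt{1-c^2}\sum_{k\ge0}(-c)^k\,Y_{t+k}.$$

The variable $T_t$ has unit variance and is independent of the past of $Y$. Given that past, the past of $X$ measures $T_t$ with signal-to-noise ratio $b^2c^2$. It follows that

$$\mathcal F^{(n)}_{Y\to X}\to\ln(1+b^2c^2),\qquad \mathcal F^{(n)}_{X\to Y}\to\ln\frac{1+b^2c^2}{1+b^2c^4}.$$

For $b\ne0$ and $c<1$ the second limit is positive. Even identical ideal filters create a spurious influence, and it persists as the model order grows.

---

These results concern population quantities. They give no rate of convergence, and they do not address estimation from a finite sample. Real recordings also have a noise floor, which makes the process nondeterministic again. Our limits describe the regime in which that floor is removed before the order is increased.

For bands made up of several arcs we have proved the decoupling (11), provided $\gamma$ is bounded away from zero. If such a band belongs to one channel only, its block is a scalar problem solved by [3], and the normalized error may oscillate with $n$. We have not evaluated the block of several channels that share a band of this kind. Nor does the argument cover a spectral density whose null direction rotates with frequency. Both cases remain open here.

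---

[1] N. Wiener and P. Masani, Acta Math. **98**, 111 (1957); H. Helson and D. Lowdenslager, Acta Math. **99**, 165 (1958).

[2] M. Rosenblatt, J. Math. Mech. **6**, 801 (1957).

[3] H. Widom, Adv. Math. **3**, 127 (1969).

[4] N. M. Babayan, M. S. Ginovyan, and M. S. Taqqu, J. Time Ser. Anal. **42**, 622 (2021); N. M. Babayan and M. S. Ginovyan, Probab. Surveys **20**, 664 (2023).

[5] A. I. Aptekarev and E. M. Nikishin, Math. USSR Sb. **49**, 325 (1984); R. Kozhan, J. Approx. Theory **162**, 1211 (2010).

[6] C. W. J. Granger, Econometrica **37**, 424 (1969).

[7] J. Geweke, J. Am. Stat. Assoc. **77**, 304 (1982).

[8] L. Barnett, A. B. Barrett, and A. K. Seth, Phys. Rev. Lett. **103**, 238701 (2009).

[9] L. Barnett and A. K. Seth, J. Neurosci. Methods **201**, 404 (2011).

[10] V. Solo, arXiv:1501.04663; B. D. O. Anderson, M. Deistler, and J.-M. Dufour, J. Time Ser. Anal. **40**, 102 (2019).

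[11] E. Florin, J. Gross, J. Pfeifer, G. R. Fink, and L. Timmermann, NeuroImage **50**, 577 (2010).

[12] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge University Press, 1995).

[13] B. Simon, *Orthogonal Polynomials on the Unit Circle* (American Mathematical Society, 2005).

[14] V. Totik, Acta Math. **187**, 139 (2001); B. Nagy and V. Totik, Constr. Approx. **37**, 223 (2013).

[15] M. Duits and R. Kozhan, arXiv:1611.01020.
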